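\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}{Problem}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newcommand{\LS}{\limsup_{\substack{m\to\infty\\ n/m\to\infty}}}

\title{The Riemann surface of a power series from its Taylor coefficients: inner radius, Nevanlinna characteristic and uniformization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We express the inner radius of the Riemann surface of an arbitrary convergent power series, and hence its conformal type, by Gram determinants built from the Taylor coefficients. Nothing is assumed about the singularities or the number of sheets. The same matrices give an exact formula for a Nevanlinna characteristic of the surface, a formula for its order, and its Green function. With iterated integrals they give the uniformizing map. These identities are converses to the inequalities of P\'olya type behind arithmetic algebraicity criteria. In particular, we prove that Bost's canonical seminorm equals the capacitary seminorm on every leaf of an algebraic foliation by curves. We also show that, for general series, derivatives of all orders are needed.
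\end{abstract}

\tableofcontents

\section{Introduction}

A convergent power series
\[
f(z)=\sum_{n=0}^\infty c_nz^n
\]
determines a Riemann surface $X$, whose points are the germs obtained from $f$ by continuation along paths in $\C$. We write $z:X\to\C$ for the projection and $x_0$ for the initial germ. If a domain $\Omega\subset X$ has a Green function $g_\Omega$ with pole at $x_0$, its \emph{inner radius} $R(\Omega)$ is defined by
\[
g_\Omega=\log\frac{R(\Omega)}{|z|}+o(1)\qquad\text{at }x_0,
\]
and $\Omega$ is called \emph{hyperbolic}. Otherwise $\Omega$ is \emph{parabolic} and $R(\Omega):=\infty$. For simply connected $\Omega$ this is the conformal radius. Adjoining poles and algebraic branch points to $X$ does not change $R(X)$.

Hadamard's thesis \cite{hadamard} set the task of reading the global properties of $f$ from the $c_n$. It gives the radii of convergence and of meromorphy. Recently, Beauduin \cite{beauduin} obtained the order of a function meromorphic in $\C$ from its Hankel determinants. For domains other than disks, the classical result is an inequality \cite{polya}, \cite[Chap.~VII]{goluzin}.

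\begin{theorem}[P\'olya]\label{t:polya}
If $f$ extends holomorphically to a plane domain $\Omega\ni0$, then
\[
\limsup_{n\to\infty}\bigl|\det(c_{i+j})_{0\le i,j<n}\bigr|^{1/n^2}\le\frac1{R(\Omega)}.
\]
\end{theorem}

All these results concern a single sheet of $X$, and the last one gives no lower bound. We therefore ask the following.

\begin{problem}\label{pb}
Do determinants of the Taylor coefficients give the type, the inner radius and the growth of an arbitrary analytic function on its whole Riemann surface?
\end{problem}

We give a positive answer. Consider the series $y_j$, with weights $w_j$, defined by
\begin{equation}\label{e:jet}
y_0:=z,\quad w_0:=1,\qquad y_j:=\frac{f^{(j-1)}}{(j-1)!},\quad w_j:=j\quad(j\ge1).
\end{equation}
The monomial $y^\alpha=\prod y_j^{\alpha_j}$ has weight $w(\alpha):=\sum w_j\alpha_j$. Writing $[z^i]$ for the coefficient of $z^i$, put
\[
A_{n,m}:=\bigl([z^i]\,y^\alpha\bigr)_{0\le i<n,\ w(\alpha)\le m},\qquad G_{n,m}:=\det\bigl(A_{n,m}A_{n,m}^*\bigr).
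\]
Thus $G_{n,m}$ is a polynomial with integer coefficients in $c_0,\dots,c_{n+m-2}$ and their conjugates.

\begin{theorem}\label{t:radius}
For every convergent power series,
\begin{equation}\label{e:radius}
\frac1{R(X)}=\LS G_{n,m}^{1/n^2}.
\end{equation}
In particular, $X$ is parabolic if and only if the right-hand side is zero.
\end{theorem}

As in \cite{beauduin}, the upper limit means $\lim_{M,K\to\infty}\sup_{m\ge M,\,n\ge Km}$.

To measure growth, define on $X$
\[
\tau:=\sup_{j\ge0}\,\max\bigl(1,|y_j|^{1/w_j}\bigr).
\]
For a domain $\Omega$ with $x_0\in\Omega\Subset X$, let $T(\Omega)$ be the mean of $\log\tau$ over $\partial\Omega$ with respect to harmonic measure at $x_0$. For a disk, and with $\log^+|f|$ in place of $\log\tau$, this is Nevanlinna's characteristic. A general surface has no preferred exhaustion, so we allow all domains and set
\[
T(r):=\inf\{T(\Omega):R(\Omega)\ge r\},\qquad 0<r<R(X).
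\]
Let $\gamma_{n,m}$ be the Euclidean distance from the last row of $A_{n+1,m}$ to the span of the other rows, so that
\begin{equation}\label{e:gram}
G_{n,m}=\prod_{i=0}^{n-1}\gamma_{i,m}^2.
\end{equation}
The characteristic is then given exactly by a maximal term.

\begin{theorem}\label{t:char}
For every convergent power series and every $0<r<R(X)$,
\begin{equation}\label{e:char}
T(r)=\lim_{m\to\infty}\frac1m\log\max_{n\ge0}\gamma_{n,m}r^n.
\end{equation}
\end{theorem}

We also recover the Green function (Theorem~\ref{t:green}), the order (Corollary~\ref{c:order}) and the uniformizing map (Theorem~\ref{t:unif}), and we compute Bost's canonical seminorm on leaves of foliations (Theorem~\ref{t:bost}).

\section{Preliminary remarks}

\subsection{Admissible systems}

The proof of Theorem~\ref{t:radius} uses three properties of the sequence \eqref{e:jet}. We isolate them because two other sequences will be needed.

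Let $X$ be any connected Riemann surface with a locally biholomorphic map $z:X\to\C$ and a point $x_0$ where $z=0$. Let $d(x)$ be the supremum of the $s\le1$ such that $z$ maps a neighborhood of $x$ bijectively onto the disk of radius $s$ about $z(x)$. The function $d$ is positive and locally $1$-Lipschitz in the coordinate $z$.

A \emph{system} is a sequence $y=(y_j)_{j\ge0}$ of holomorphic functions on $X$ with positive integer weights $w_j$, where $y_0=z$ and $w_0=1$. Let $\nu_m$ be the number of exponents $\alpha$ with $w(\alpha)\le m$. We define $\tau$, $G_{n,m}$ and $\gamma_{n,m}$ as in the introduction. A finite sequence is completed by $y_j=0$ and $w_j=j$, which changes none of these three quantities.

\begin{definition}
A system is \emph{admissible} if
\begin{itemize}
\item[(a)] $\tau$ is locally bounded and $\nu_m=e^{O(m)}$;
\item[(b)] the $y_j$ separate the points of $X$;
\item[(c)] for every $\Lambda$, the function $d$ has a positive lower bound on $\{\tau\le\Lambda\}$.
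\end{itemize}
\end{definition}

\begin{lemma}\label{l:jet}
The system \eqref{e:jet} is admissible on the Riemann surface of $f$. Moreover, $\log\tau$ is continuous and subharmonic, and $\nu_m=e^{o(m)}$.
\end{lemma}

\begin{proof}
By Cauchy's estimates, $\Lambda:=\tau(x)$ is finite. The Taylor series of $f$ at $x$, in the increment $h$, is majorized by $\Lambda/(1-\Lambda h)$. Hence $d(x)\ge1/\Lambda$, which gives (c). Differentiating the majorant gives $\tau(x+h)\le\Lambda/(1-\Lambda|h|)$, so $\tau$ is upper semicontinuous. As $\log\tau$ is a supremum of continuous subharmonic functions, it is continuous and subharmonic. A germ is determined by its center and its coefficients, which gives (b). Finally, $\sum\nu_mt^m=(1-t)^{-2}\prod_{j\ge1}(1-t^j)^{-1}$ converges for $|t|<1$.
\end{proof}

For a general system we define $T(\Omega)$ as the infimum of $h(x_0)$ over the harmonic majorants $h$ of $\log\tau$ on $\Omega$. By Lemma~\ref{l:jet}, this agrees with the earlier definition for \eqref{e:jet}. If $\Omega$ is open but disconnected, then $g_\Omega$, $R(\Omega)$ and $T(\Omega)$ refer to the component of $x_0$.

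We use standard potential theory \cite{ahlforssario,ransford}. In particular, $R(X)=\sup_{\Omega\Subset X}R(\Omega)$, and $g_\Omega$ is the least positive superharmonic function on $\Omega$ that is at least $-\log|z|-O(1)$ near $x_0$. The \emph{extended} maximum principle allows a polar exceptional set on the boundary.

\subsection{Earlier results}

Theorem~\ref{t:polya} has been extended to piecewise holomorphic functions by Buslaev \cite{buslaev} and to a two-sheeted setting by Suetin \cite{suetin}. When the singularities form a polar set, Stahl \cite{stahl} showed that Pad\'e approximants select a single-sheeted domain of largest inner radius. Sadullaev \cite{sadullaev} characterized, by their coefficients, the functions admitting faster than geometric rational approximation. That class contains functions with a natural boundary, so his criterion does not determine $X$.

Inequalities of P\'olya type on Riemann surfaces are the analytic part of the algebraicity criteria of Andr\'e \cite{andre} and Bost \cite{bost01}. Bost \cite{bost04} attached to a germ of analytic curve in a projective variety a \emph{canonical seminorm}. It is defined through norms of evaluation maps, of which our $\gamma_{n,m}$ are weighted versions. He bounded it from above by the capacitary seminorm \cite[\S3.4]{bost04}; see also Bost and Chambert-Loir \cite[\S\S4--5]{bcl}. The upper bounds below are this argument. To our knowledge, no matching lower bound was known for general transcendental germs or leaves. On projective manifolds, the asymptotics of such extremal leading coefficients are described by Witt Nystr\"om's Chebyshev transform \cite{wn}.

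Costin and Dunne \cite{cd} showed that the optimal reconstruction of a function from its Taylor polynomials uses the uniformizing map. Their theorem assumes that the surface is known, and for an unknown surface they propose empirical methods. Theorem~\ref{t:unif} gives a convergent procedure that needs no such knowledge. We do not obtain a rate of convergence.

\subsection{Proof of the upper bounds}

For a polynomial $P=\sum p_\alpha\zeta^\alpha$ in the variables $\zeta_0,\zeta_1,\dots$, let $w(P)$ be the largest weight of its monomials, and let $\|P\|^2:=\sum|p_\alpha|^2$. The rows of $A_{n+1,m}$ are the linear forms $P\mapsto[z^i]P(y)$. Therefore
\begin{equation}\label{e:ext}
\gamma_{n,m}=\max\bigl\{|[z^n]P(y)|:\ w(P)\le m,\ \|P\|\le1,\ P(y)=O(z^n)\bigr\}.
\end{equation}
When $\gamma_{n,m}>0$, we write $F_{n,m}:=P(y)$ for an extremal $P$. This is the remainder of a Hermite--Pad\'e problem solved with least Euclidean norm.

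The rest of this subsection uses only property (a).

\begin{lemma}\label{l:schwarz}
Let $x_0\in\Omega\Subset X$. Let $v\le\log\tau$ be subharmonic on $\Omega$, with $v=K\log|z|+a+o(1)$ at $x_0$ and $K\ge0$. Then
\[
a+K\log R(\Omega)\le T(\Omega).
\]
\end{lemma}

\begin{proof}
If $h$ is a harmonic majorant of $\log\tau$, the minimality of $g_\Omega$ gives $h-v\ge Kg_\Omega$. Let the point tend to $x_0$.
\end{proof}

The Cauchy--Schwarz inequality gives
\begin{equation}\label{e:F}
|F_{n,m}|\le\sqrt{\nu_m}\,\tau^m.
\end{equation}
Applying Lemma~\ref{l:schwarz} to $\frac1m\log(|F_{n,m}|/\sqrt{\nu_m})$ and using \eqref{e:gram}, we obtain
\begin{equation}\label{e:upper}
\gamma_{n,m}\le\frac{\sqrt{\nu_m}\,e^{mT(\Omega)}}{R(\Omega)^n},\qquad
G_{n,m}\le\frac{\nu_m^n\,e^{2nmT(\Omega)}}{R(\Omega)^{n(n-1)}}.
\end{equation}
Since $\Omega$ is arbitrary, the right-hand side of \eqref{e:radius} is at most $1/R(X)$, and
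\begin{equation}\label{e:upperT}
\gamma_{n,m}r^n\le\sqrt{\nu_m}\,e^{mT(r)},\qquad 0<r<R(X).
\end{equation}
Taking $R(\Omega)>r$ also shows that the maximum in \eqref{e:char} is attained.

\subsection{Outline and sources of the method}

The lower bounds require polynomials that nearly attain \eqref{e:upper}. H\"ormander's $L^2$ estimate with a singular weight, used as in Bombieri \cite{bombieri}, produces them from a plurisubharmonic function on $\C^{k+1}$. The task is thus to extend a subharmonic function from $X$ to $\C^{k+1}$ with almost no increase in growth. For closed subvarieties, extension with growth control is studied by Coman, Guedj and Zeriahi \cite{cgz}. The image of $X$ need not be closed, however, and its pluripolar hull can reach beyond a natural boundary \cite{ew,ej}.

We let $k$ depend on the accuracy required. As in the Cartan--Thullen theorem, a bound on all the derivatives keeps a point away from the boundary of $X$. This allows cutoff functions with arbitrarily small Laplacian, and these confine the construction to a thin tube around a compact part of $X$.

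Section~\ref{s:poly} carries this out and then identifies the extremal subharmonic functions. For the latter we use envelopes with a logarithmic pole, familiar from the Hele-Shaw flow \cite{rwn}. Section~\ref{s:main} derives the formulas.

\section{Polynomials with a prescribed leading term}\label{s:poly}

Fix an admissible system. For $k\ge1$ and $\zeta=(\zeta_0,\dots,\zeta_k)\in\C^{k+1}$, put
\[
p(\zeta):=\max_{0\le j\le k}\frac{\log^+|\zeta_j|}{w_j}.
\]
This function is continuous and plurisubharmonic (psh). The map
\[
\Phi:X\times\C^k\to\C^{k+1},\qquad\Phi(x,t):=\bigl(z(x),\,y_1(x)+t_1,\dots,y_k(x)+t_k\bigr),
\]
is locally biholomorphic, with Jacobian $1$ in the coordinates $(z,t)$. As $k\to\infty$, the continuous functions $p(\Phi(x,0))$ increase to $\log\tau(x)$. We write $B_b:=\{t\in\C^k:|t|<b\}$.

\subsection{Plurisubharmonic functions along the surface}

The next lemma gives a function of small growth that is very negative on a prescribed compact part of $X$ and nonnegative outside a tube.

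\begin{lemma}\label{l:tube}
Let $E\subset X$ be compact, $0<\eps<1$ and $M>0$. There is an open set $W$ with $E\subset W\Subset X$ such that the following holds for every large $k$ and every small $b>0$, depending on $k$.

The map $\Phi$ identifies $W\times B_b$ with an open set $V\subset\C^{k+1}$. There are continuous functions $S,\Theta$ on $\C^{k+1}$ and a function $\theta\le0$ on $B_b$ such that:
\begin{itemize}
\item[(i)] $\theta$ is smooth for $t\ne0$, vanishes for $|t|\ge b/2$, and equals $\delta\log|t|$ near $0$ for some $\delta>0$;
\item[(ii)] $S$ and $\Theta+S$ are psh on $\C^{k+1}$, and $\theta(t)+S$ is psh on $V$;
\item[(iii)] $0\le S\le2\eps+3\eps p$ and $\Theta\le\eps p$;
\item[(iv)] $\Theta\ge0$ outside a compact subset of $V$, and $\Theta=\max(\theta,\eps p-M)$ on $E\times B_b$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $\Lambda:=e^{M/\eps}$. By (c), choose $s>0$ such that $d>s$ on $E\cup\{\tau\le\Lambda\}$.

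\emph{A cutoff on $X$.} Let $\ell(x)$ be the distance from $x_0$ to $x$ in the metric $|dz|/d$. On the coordinate disk of radius $d(x)/2$ about $x$ we have $d\le3d(x)/2$. A path from $x$ that leaves this disk therefore has length at least $1/3$. So every ball of radius $1/3$ is relatively compact, and the metric is complete. By the Hopf--Rinow theorem for length spaces, the sublevel sets of $\ell$ are compact.

For $L>1$, put $\chi_0:=\min(1,(2-\ell/L)^+)$. On $\{d>3s/4\}$, let $\chi$ be the convolution of $\chi_0$, in the coordinate $z$, with a smooth probability density supported in $|z|<s/4$. On the disks involved we have $d>s/2$, so $\ell$ is $(2/s)$-Lipschitz there. Consequently $\chi$ is smooth, $0\le\chi\le1$, and
\[
\chi=1\ \text{ if }\ell\le L-1,\qquad\chi=0\ \text{ if }\ell\ge2L+1,\qquad|\chi_{z\bar z}|\le C_s/L.
\]
Choose $L$ so large that $\ell\le L-1$ on $E$ and
\begin{equation}\label{e:chi}
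-M\chi+\eps\log(1+|z|^2)\quad\text{is subharmonic where }|z|<2\Lambda.
\end{equation}
Set $W:=\{d>s,\ \ell<2L+2\}$.

\emph{The tube.} Since $z$ is locally injective, the pairs $(x,x')\in\overline W\times\overline W$ with $z(x)=z(x')$ and $x\ne x'$ form a compact set. By (b), finitely many $y_j$ separate all these pairs. Hence, for large $k$ and small $b<1$, the map $\Phi$ is injective on $\overline W\times\overline B_b$, and so on a neighborhood of that set.

On the compact set $\overline W\cap\{d=s\}$ we have $\tau>\Lambda$. For large $k$ and small $b$ it follows that
\begin{equation}\label{e:edge}
\eps p-M>0\quad\text{on }(\overline W\cap\{d=s\})\times\overline B_b.
\end{equation}

\emph{The functions.} Put
\[
S:=\eps\log(1+|\zeta_0|^2)+\eps'\log(1+|\zeta|^2),
\]
with $\eps'>0$ so small that the second term is at most $\eps(1+p)$. Let $\theta:=\delta\beta(t)\log|t|$, where $\beta$ is smooth, $0\le\beta\le1$, $\beta=1$ near $0$, and $\beta=0$ for $|t|\ge b/2$. The Levi form of $\beta\log|t|$ is bounded below on $\overline V$, and $S$ is strictly psh. Thus $\theta+S$ is psh on $V$ for small $\delta$. Define
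\[
\Theta:=\begin{cases}\max\bigl(-M\chi(x),\ \theta(t),\ \eps p-M\bigr)&\text{on }V,\\
\max(0,\ \eps p-M)&\text{off }V.\end{cases}
\]
The two expressions agree near every point $(x,t)\in\partial V$. Indeed, the first two entries of the upper maximum are nonpositive, and one of three cases occurs:
\begin{itemize}
\item $|t|=b$, and then $\theta=0$ nearby;
\item $\ell(x)=2L+2$, and then $\chi=0$ nearby;
\item $d(x)=s$, and then $\eps p-M>0$ nearby by \eqref{e:edge}.
\end{itemize}
So $\Theta$ is continuous, and $\Theta+S$ is psh near the complement of $V$. On $V\cap\{|z|<2\Lambda\}$ it is a maximum of three psh functions, by \eqref{e:chi}. Where $|z|>\Lambda$ it equals $\eps p-M+S$. This proves (ii). Properties (iii) and (iv) follow from the definitions, since $p\ge0$ and $\chi=1$ on $E$.
\end{proof}

We record a Runge property for later use.

\begin{corollary}\label{c:runge}
Every holomorphic function on $X$ is a locally uniform limit of polynomials in the $y_j$.
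\end{corollary}

\begin{proof}
Given a compact set $E$, take $\eps=1/2$ and $M>1+2\sup_E\log\tau$. Then $\Theta+S$ is negative on $E\times\{0\}$ and nonnegative off $V$. Polynomial hulls and psh hulls in $\C^{k+1}$ coincide \cite[Thm.~4.3.4]{hormander}, so the polynomial hull of $E\times\{0\}$ lies in $V$. A holomorphic function of $x$ is holomorphic on $V$, and the Oka--Weil theorem \cite[Thm.~2.7.7]{hormander} applies.
\end{proof}

\subsection{An approximation theorem}

\begin{theorem}\label{t:approx}
Let $\lambda\ge0$, and let $v$ be subharmonic on $X$ with
\[
v\le\lambda\log\tau,\qquad v=\log|z|+a+o(1)\quad\text{at }x_0.
\]
There are polynomials $P_n$, $n\ge0$, such that $P_n(y)=z^n+O(z^{n+1})$ and
\[
\limsup_{n\to\infty}\frac{w(P_n)}n\le\lambda,\qquad\limsup_{n\to\infty}\|P_n\|^{1/n}\le e^{-a}.
\]
\end{theorem}

We use H\"ormander's estimate in the following form \cite[Thm.~4.4.2]{hormander}. If $\varphi$ is psh on $\C^{k+1}$ and $\omega$ is a $\bar\partial$-closed $(0,1)$-form with $\int|\omega|^2e^{-\varphi}<\infty$, then $\bar\partial H=\omega$ has a solution with
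\begin{equation}\label{e:horm}
\int\frac{|H|^2e^{-\varphi}}{(1+|\zeta|^2)^2}\le\int|\omega|^2e^{-\varphi}.
\end{equation}

\begin{proof}
Fix $0<\eps<1$ and put $\lambda':=\lambda+4\eps$. By a diagonal argument, it suffices to obtain the bounds $\lambda'$ and $e^{-a+4\eps}$.

\emph{Step 1: extension of $v$.} Choose a coordinate disk $\Delta=\{|z|<\eta\}$ about $x_0$, with $\eta<d(x_0)$, such that $|v-\log|z|-a|\le\eps$ on $\Delta\setminus\{x_0\}$. Put
\[
B:=1+\sup_{\overline\Delta}\log\tau,\qquad M:=(\lambda+1)B+|a|+|\log(\eta/2)|+2.
\]
Apply Lemma~\ref{l:tube} with $E=\overline\Delta$. The sets $\{x:v(x)-\eps<\lambda p(\Phi(x,0))\}$ are open, increase with $k$, and cover $\overline W$. We may therefore fix $k$, and then $b$, so that also
\begin{equation}\label{e:choice}
v(x)-\eps<\lambda p\ \text{ on }V,\qquad p\le B\ \text{ on }\Delta\times B_b.
\end{equation}
Define
\[
U:=S+\begin{cases}\lambda p+\Theta&\text{off }V,\\
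\max(v-\eps,\ \lambda p+\Theta)&\text{on }V\setminus(\Delta\times B_b),\\
\max(v-\eps,\ \lambda p+\theta)&\text{on }\Delta\times B_b.\end{cases}
\]
By (ii), the first formula defines a psh function on $\C^{k+1}$, and the other two define psh functions on $V$. By (iv) and \eqref{e:choice}, the second agrees with the first outside a compact subset of $V$.

On $\Delta\times B_b$, the third formula is obtained from the second by dropping the entry $(\lambda+\eps)p-M$ from the maximum. By the choice of $M$, this entry is at most $v-\eps$ when $|z|\ge\eta/2$, and at most $\lambda p+\theta$ when $|t|\ge b/2$. So these two formulas agree outside a compact subset of $\Delta\times B_b$. Hence $U$ is psh on $\C^{k+1}$.

From (iii) and \eqref{e:choice},
\begin{equation}\label{e:Uglobal}
U\le\lambda'p+2\eps\quad\text{on }\C^{k+1},
\end{equation}
and on $\Delta\times B_b$,
\begin{equation}\label{e:Ulocal}
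\max(\log|z|+a-2\eps,\ \theta)\le U\le\max(\log|z|,\ \theta)+C.
\end{equation}
Here and below, $C$ denotes constants independent of $n$.

\emph{Step 2: the leading term.} Let $\xi$ be smooth, compactly supported in $\Delta\times B_b$, and equal to $1$ near $(x_0,0)$. Put $c:=2+k/\delta$. By \eqref{e:Ulocal},
\begin{equation}\label{e:zn}
|z|^n\le e^{-n(a-2\eps)}e^{nU}\quad\text{on }\Delta\times B_b,
\end{equation}
and $U$ is bounded below on the support of $\bar\partial\xi$. Apply \eqref{e:horm} with $\varphi=2(n+c)U$ and $\omega=z^n\bar\partial\xi$. We obtain $H$ such that $P_n:=\xi z^n-H$ is entire and
\begin{equation}\label{e:H}
\int\frac{|H|^2e^{-2(n+c)U}}{(1+|\zeta|^2)^2}\le Ce^{-2n(a-2\eps)}.
\end{equation}

Near $(x_0,0)$ the function $H$ is holomorphic in $(z,t)$. For small $z_1\ne0$, consider the set
\[
|z-z_1|<|z_1|,\qquad|t|<|z_1|^{1/\delta}.
\]
Its volume is a constant multiple of $|z_1|^{2+2k/\delta}$, and $U\le\log|z_1|+C$ on it by \eqref{e:Ulocal}. The sub-mean inequality and \eqref{e:H} give, for fixed $n$,
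\[
|H(z_1,0)|^2=O\bigl(|z_1|^{2(n+c)-2-2k/\delta}\bigr)=O(|z_1|^{2n+2}).
\]
Thus $P_n(y)=z^n+O(z^{n+1})$.

\emph{Step 3: weight and norm.} Write $P_n=\sum p_\alpha\zeta^\alpha$ and
\[
I_\alpha:=\int\frac{|\zeta^\alpha|^2e^{-2(n+c)\lambda'p}}{(1+|\zeta|^2)^2}\in(0,\infty].
\]
The density depends only on the $|\zeta_j|$. Parseval's identity and \eqref{e:Uglobal}, \eqref{e:zn}, \eqref{e:H} therefore give
\begin{equation}\label{e:parseval}
\sum_{p_\alpha\ne0}|p_\alpha|^2I_\alpha=\int\frac{|P_n|^2e^{-2(n+c)\lambda'p}}{(1+|\zeta|^2)^2}\le Ce^{-2n(a-4\eps)}.
\end{equation}
Let $n\ge1$, $s\ge1$ and $\bar w:=\max_{j\le k}w_j$. The product of the annuli $s^{w_j}\le|\zeta_j|\le(1+1/n)s^{w_j}$ has volume at least $n^{-k-1}$, and $p\le\log s+1/n$ on it. Hence
\[
I_\alpha\ge C^{-1}n^{-k-1}s^{2w(\alpha)-2(n+c)\lambda'-4\bar w}.
\]
Letting $s\to\infty$ and using \eqref{e:parseval}, we see that $P_n$ is a polynomial of weight at most $(n+c)\lambda'+2\bar w$. Taking $s=1$ gives $\|P_n\|^2\le Cn^{k+1}e^{-2n(a-4\eps)}$.
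\end{proof}

\subsection{Extremal functions for the characteristic}\label{s:dual}

In this subsection the system is \eqref{e:jet}, so $u:=\log\tau\ge0$ is continuous and subharmonic. We show that Lemma~\ref{l:schwarz} is sharp at each radius.

Let $Y\Subset X$ be a smoothly bounded domain containing $x_0$. For $K\ge0$, let $\phi_K$ be the supremum of the subharmonic minorants of $u+Kg_Y$ on $Y$. These minorants are at most $\sup_Yu$, so the obstacle may be replaced by the continuous function $\min(u+Kg_Y,1+\sup_Yu)$. The upper regularization of $\phi_K$ is again a minorant, so $\phi_K$ is subharmonic.

On a disk where the obstacle oscillates by less than $\eps$, the Poisson modification $\phi'$ of $\phi_K$ satisfies $\phi'-\eps\le\phi_K\le\phi'$. Thus $\phi_K$ is continuous. Poisson modification also shows that $\phi_K$ is harmonic where it lies strictly below the obstacle. Since $u\le\phi_K\le u+Kg_Y$, it extends continuously to $\partial Y$ with values $u$. Put
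\[
v_K:=\phi_K-Kg_Y,\qquad a_K:=\phi_K(x_0)-K\log R(Y),\qquad\Omega_K:=\{v_K<u\}.
\]
Then $v_K\le u$ is subharmonic, and $v_K=K\log|z|+a_K+o(1)$ at $x_0$.

Let $K\le K'$. We have $\phi_K\le\phi_{K'}$, and $\phi_{K'}-(K'-K)g_Y\le\phi_K$ because the left side is a minorant of $u+Kg_Y$. Hence $\Omega_K\subset\Omega_{K'}$. For $K>0$ and every domain $D$ with $x_0\in D\subset Y$ we have $v_K\le\sup_Du-Kg_D$, so
\begin{equation}\label{e:contains}
\Omega_K\supset\{Kg_D>\sup\nolimits_Du\}.
\end{equation}

\begin{lemma}\label{l:between}
If $0\le K\le K'$ and $\Omega$ is open with $\Omega_K\cup\{x_0\}\subset\Omega\subset\Omega_{K'}$, then
\[
T(\Omega)\le a_{K'}+K\log R(\Omega)+(K'-K)\log R(Y).
\]
\end{lemma}

\begin{proof}
On the component of $x_0$ in $\Omega$, the function $h:=\phi_{K'}-K(g_Y-g_\Omega)$ is harmonic and $h\ge v_K$. The boundary of this component lies in $\overline Y\setminus\Omega_K$, where $v_K=u$. Thus $h\ge u$ by the maximum principle, and $T(\Omega)\le h(x_0)$.
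\end{proof}

\begin{proposition}\label{p:dual}
Let $0<r<R(X)$ and suppose that $T(r)>u(x_0)$. There are $K>0$ and a subharmonic function $v\le u$ on $X$ such that
\[
v=K\log|z|+a+o(1)\ \text{ at }x_0,\qquad a+K\log r\ge T(r).
\]
\end{proposition}

\begin{proof}
Take $Y$ as above with $R(Y)>r$. We first prove
\begin{equation}\label{e:dualY}
T(r)\le\sup_{K>0}\,(a_K+K\log r).
\end{equation}
By \eqref{e:contains} with $D=Y$, we have $R(\Omega_K)\to R(Y)$ as $K\to\infty$. Given $\eps>0$, let $K'$ be the least positive multiple of $\eps$ with $R(\Omega_{K'})\ge r$, and let $K:=K'-\eps$. We claim that
\begin{equation}\label{e:claim}
T(r)\le a_{K'}+K'\log r+\eps\log(R(Y)/r).
\end{equation}
If $K=0$, this is Lemma~\ref{l:between} with $\Omega=\Omega_{K'}$.

Suppose $K>0$, so that $R(\Omega_K)<r$. Fix $\eta>0$ and put $E:=\overline Y\setminus\Omega_K$. For $x\in E$, let $e_x$ be the Green function with pole at $x$ of a relatively compact domain containing $\overline Y$, scaled so that $e_x(x_0)=\eta$. Then $e_x\ge g_Y$ on a compact neighborhood $E_x$ of $x$ in $E$. For any open $\Omega$ with $x_0\in\Omega\subset Y$, the extended maximum principle gives
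\[
g_\Omega-e_x\le g_{\Omega\setminus E_x}.
\]
So deleting $E_x$ lowers $\log R(\Omega)$ by at most $\eta$. Finitely many such deletions lead from $\Omega_{K'}$ to $\Omega_K$. One of the sets in this chain therefore satisfies $r\le R(\Omega)\le re^\eta$. Applying Lemma~\ref{l:between} to it and letting $\eta\to0$ proves \eqref{e:claim}. Letting $\eps\to0$ proves \eqref{e:dualY}.

Now exhaust $X$ by domains $Y_1\subset Y_2\subset\cdots$ as above. By \eqref{e:dualY}, there is on $Y_j$ an envelope $v^j$, with parameters $K_j>0$ and $a^j$, such that
\[
a^j+K_j\log r\ge T(r)-1/j.
\]
For every domain $D$ with $x_0\in D\subset Y_1$, Lemma~\ref{l:schwarz} gives
\[
T(r)-1/j\le T(D)+K_j\log(r/R(D)).
\]
With $D=Y_1$ this bounds $K_j$ from above. With $D$ a disk so small that $T(D)<T(r)$, it bounds $K_j$ away from $0$. We may thus assume $K_j\to K\in(0,\infty)$.

By \eqref{e:contains}, the functions $v^j-K_j\log|z|$ are harmonic on a fixed disk about $x_0$. They are uniformly bounded above there, and their values $a^j$ at $x_0$ are bounded below. By Harnack's theorem a subsequence converges locally uniformly. Since $v^j\le u$, a further subsequence of $v^j$ converges in $L^1_{\rm loc}(X)$ to a subharmonic function $v\le u$, which has the required properties.
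\end{proof}

\section{The surface from the coefficients}\label{s:main}

\subsection{Inner radius and Green function}

By Lemma~\ref{l:jet}, the next theorem contains Theorem~\ref{t:radius}. Integrals over $X$ are taken with respect to area in the coordinate $z$.

\begin{theorem}\label{t:green}
Formula \eqref{e:radius} holds for every admissible system. If $X$ is hyperbolic, then for every integer $K\ge1$,
\begin{equation}\label{e:lower}
\liminf_{m\to\infty}\gamma_{Km,m}^{1/(Km)}\ge\frac1{R(X)},
\end{equation}
and for every compact $E\subset X$,
\begin{equation}\label{e:green}
\lim_{K\to\infty}\limsup_{m\to\infty}\int_E\Bigl|\frac{\log|F_{Km,m}|}{Km}+g_X\Bigr|=0.
\end{equation}
\end{theorem}

\begin{proof}
If $X$ is parabolic, \eqref{e:radius} follows from \eqref{e:upper}. Suppose $R:=R(X)<\infty$, and apply Theorem~\ref{t:approx} with $v=-g_X$ and $\lambda=0$. We obtain polynomials with $w(P_i)=o(i)$ and $\|P_i\|\le C_\eps(Re^\eps)^i$ for every $\eps>0$. For fixed $K$ and large $m$, all the $P_i$ with $i\le Km$ have weight at most $m$. Then \eqref{e:ext} gives
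\[
\gamma_{i,m}\ge C_\eps^{-1}(Re^\eps)^{-i},\qquad0\le i\le Km.
\]
This proves \eqref{e:lower}. By \eqref{e:gram}, it also gives $\liminf_mG_{Km,m}^{1/(Km)^2}\ge1/R$. Together with \eqref{e:upper}, this proves \eqref{e:radius}.

Suppose \eqref{e:green} fails. Then there are $K_j\to\infty$ and $m_j$, with $n_j:=K_jm_j$, along which the integral stays above a positive constant. By \eqref{e:lower} we may take $m_j$ so large that $\gamma_{n_j,m_j}^{1/n_j}\ge e^{-1/j}/R$. The functions
\[
s_j:=\frac1{n_j}\log|F_{n_j,m_j}|+g_X
\]
are subharmonic on all of $X$, because the singularities at $x_0$ cancel. They satisfy $s_j(x_0)\ge-1/j$ and, by \eqref{e:F},
\[
s_j\le g_X+(C+\log\tau)/K_j.
\]
They are locally uniformly bounded above, near $x_0$ by the maximum principle. So a subsequence converges in $L^1_{\rm loc}$ to a subharmonic function $s$ with $s(x_0)\ge0$ and $s\le g_X$. The minimality of $g_X$ gives $g_X-s\ge g_X$, that is, $s\le0$. Hence $s\equiv0$, a contradiction.
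\end{proof}

\subsection{Characteristic and order}

\begin{proof}[Proof of Theorem~\ref{t:char}]
Put $\mu_m:=\frac1m\log\max_n\gamma_{n,m}r^n$. By \eqref{e:upperT} and Lemma~\ref{l:jet}, $\limsup\mu_m\le T(r)$.

Testing \eqref{e:ext} with $n=0$ on the polynomials $1$ and $\zeta_j^{\lfloor m/w_j\rfloor}$ gives $\liminf\mu_m\ge\log\tau(x_0)$. We may therefore assume $T(r)>\log\tau(x_0)$. Take $v,K,a$ from Proposition~\ref{p:dual}, and apply Theorem~\ref{t:approx} to $v/K$ with $\lambda=1/K$. If $0<K_1<K$ and $n=\lfloor K_1m\rfloor$, then $w(P_n)\le m$ for large $m$. Thus
\[
\liminf_{m\to\infty}\mu_m\ge K_1\Bigl(\frac aK+\log r\Bigr)\ge\frac{K_1}KT(r).
\]
Let $K_1\to K$.
\end{proof}

When $X$ is parabolic, $T(r)$ is defined for all $r>0$. We define the \emph{order} of the possibly multivalued function $f$ by
\[
\rho:=\limsup_{r\to\infty}\frac{\log^+T(r)}{\log r}.
\]

\begin{corollary}\label{c:order}
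If $X$ is parabolic, then, with the convention $\log(1/0)=\infty$,
\[
\rho=\LS\frac{n\log(n/m)}{\log(1/\gamma_{n,m})}.
\]
\end{corollary}

\begin{proof}
Denote the right-hand side by $\rho'$. By \eqref{e:upperT} with $r=2$, the denominators are positive when $n/m$ is large. If $\rho<q$, then \eqref{e:upperT} with $r=(n/m)^{1/q}$ gives $\log(1/\gamma_{n,m})\ge\frac nq\log\frac nm-O(n)$. Hence $\rho'\le q$.

If $\rho'<q$, there is $K$ such that $\gamma_{n,m}\le(m/n)^{n/q}$ for large $m$ and $n\ge Km$. For these $n$,
\[
\frac1m\log(\gamma_{n,m}r^n)\le\max_{\kappa>0}\Bigl(\kappa\log r-\frac{\kappa\log\kappa}q\Bigr)=\frac{r^q}{eq}.
\]
For $n<Km$ and $r\ge1$, the left side is at most $C+K\log r$, by \eqref{e:upperT} at radius $1$. Theorem~\ref{t:char} gives $T(r)=O(r^q)$, so $\rho\le q$.
\end{proof}

This notion extends the classical order of an entire function. For meromorphic functions with poles we do not claim that it agrees with Borel's order, which is computed in \cite{beauduin}.

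\begin{proposition}
If $f$ is entire, then $\rho$ is its classical order.
\end{proposition}

\begin{proof}
Let $M(r)$ be the maximum modulus of $f$. Cauchy's estimates on disks of radius $1$ give $T(r)\le\log\max(1,r,M(r+1))$. It remains to show, for nonconstant $f$, that
\begin{equation}\label{e:entire}
\log M\bigl(r/(4e)\bigr)=O\bigl((1+T(er))\log^2r\bigr).
\end{equation}

Put $K:=T(er)+1+2\sup_{|z|<2}\log\tau$. Choose a bounded domain $D$ with $R(D)\ge er$ and $T(D)\le K$. Let $Y$ be a disk containing $D$ and $\{|z|<2\}$, let $\Omega$ be the component of $0$ in the set $\Omega_K$ of Section~\ref{s:dual}, and put $R:=R(\Omega)$. Lemma~\ref{l:schwarz} on $D$ gives $a_K\le-K\log r$. Lemma~\ref{l:between} with $K'=K$ then gives
\[
0\le T(\Omega)\le K\log(R/r).
\]
By \eqref{e:contains}, $\Omega$ contains the unit disk. If $\omega$ is its harmonic measure at $0$, it follows that
\begin{equation}\label{e:gplane}
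g_\Omega(z)=\log R+\int\log|z^{-1}-t^{-1}|\,d\omega(t)\le\log2R\qquad(z\in\Omega,\ |z|\ge1).
\end{equation}

For $0<s\le R$, the domain $\Omega^s:=\{g_\Omega>\log(R/s)\}$ has Green function $g_\Omega-\log(R/s)$ and inner radius $s$. With $\mu$ the Riesz measure of $\log\tau$,
\[
T(\Omega^s)=\log\tau(0)+\int_\Omega\bigl(g_\Omega-\log(R/s)\bigr)^+d\mu
\]
is convex in $\log s$. By \eqref{e:gplane}, $\Omega^{1/2}$ lies in the unit disk. Interpolating between $s=1/2$ and $s=R$ gives $T(\Omega^r)\le C+K\log2r$.

Let $r$ be large, $s:=r/(4e)$ and $A:=\log M(s)$. Some component of $\{|f|>M(s)\}$ has a boundary point on $|z|=s$. Its closure $\Gamma$ is connected, unbounded and contained in $\{|z|\ge s\}$. By Koebe's theorem, $R(\C\setminus\Gamma)\le4s=r/e$.

Let $h$ be the least harmonic majorant of $\log\tau$ on $\Omega^r$. On $\Gamma\cap\Omega^r$ we have $h\ge A$ and $g_{\Omega^r}\le\log2r$. The extended maximum principle gives
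\[
g_{\Omega^r}-\frac{\log2r}A\,h\le g_{\C\setminus\Gamma}\quad\text{near }0.
\]
At $0$ this yields $A\le T(\Omega^r)\log2r$, which proves \eqref{e:entire}.
\end{proof}

\subsection{Uniformization}

Let $\widetilde X$ be the universal covering of the Riemann surface of $f$. Unless $X$ is conformally $\C$ or $\C^*$, there is a unique conformal map $\psi$ of $\widetilde X$ onto the unit disk with $\psi(x_0)=0$ and $\psi'(x_0)>0$.

To reach $\widetilde X$ we use Chen's iterated integrals \cite{chen}. With $y_j$ as in \eqref{e:jet}, define
\[
J_\emptyset:=1,\qquad J_{j_1\dots j_q}:=\int_0^zJ_{j_1\dots j_{q-1}}\,dy_{j_q},
\]
and give $J_{j_1\dots j_q}$ the weight $w_{j_1}+\dots+w_{j_q}$. The coefficients of these series are polynomials in the $c_n$ with rational coefficients. The series with $q\ge1$, listed starting from $J_0=z$, form a system on $\widetilde X$. Let $\widetilde G_{n,m}$, $\widetilde F_{n,m}$ and $\tilde\tau$ be the associated quantities.

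\begin{theorem}\label{t:unif}
For every convergent power series,
\[
\frac1{R(\widetilde X)}=\LS\widetilde G_{n,m}^{1/n^2}.
\]
If this number is positive, it equals $\psi'(x_0)$, and for every compact $E\subset\widetilde X$,
\[
\lim_{K\to\infty}\limsup_{m\to\infty}\int_E\Bigl|\frac{\log|\widetilde F_{Km,m}|}{Km}-\log|\psi|\Bigr|=0.
\]
\end{theorem}

A small disk $E$ about $x_0$ already determines the germ of $\psi$. The Taylor series of $z\circ\psi^{-1}$ and $f\circ\psi^{-1}$ then converge in the unit disk and parametrize all branches of $f$.

\begin{proof}
By Theorem~\ref{t:green}, it suffices to show that the system is admissible.

(a) Where $\tau\le\Lambda$, we have $|y_j'|\le(2\Lambda^2)^{w_j}$, since $y_j'=jy_{j+1}$ for $j\ge1$. At the end of a path from $x_0$ of length $l$ on which $\tau\le\Lambda$, it follows that $\tilde\tau\le2\Lambda^2\max(1,l)$. So $\tilde\tau$ is locally bounded. Since $\sum_j3^{-w_j}=5/6<1$, the sum of $3^{-w}$ over the weights $w$ of all words is finite. The generating product for the monomials therefore converges at $1/3$, and $\nu_m=O(3^m)$.

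(c) Since $y_j=y_j(x_0)+J_j$, we have $\tau\le\tau(x_0)+\tilde\tau$. Coordinate disks lift to $\widetilde X$, so (c) follows from Lemma~\ref{l:jet}.

(b) Suppose all the $J$'s agree at two points of $\widetilde X$. Integration by parts shows that their linear span, including $J_\emptyset$, is an algebra. It contains the $y_j$ and is stable under integration with respect to $z$. Hence every iterated integral of forms $P(y)\,dz$ takes the same value at the two points. Apply Corollary~\ref{c:runge} on $X$ along two paths representing these points. It shows that the same holds for iterated integrals of arbitrary holomorphic $1$-forms on $X$. By Picard iteration, it holds for every solution of a monic linear differential equation with coefficients holomorphic on $X$.

Let $\psi$ be a conformal map of $\widetilde X$ onto the disk or the plane. Deck transformations act on $\psi$ by M\"obius maps, so its Schwarzian derivative $Q$ with respect to $z$ is holomorphic on $X$. The functions $(\psi')^{-1/2}$ and $\psi\,(\psi')^{-1/2}$ solve $h''+\frac12Qh=0$. Thus $\psi$ agrees at the two points, and they coincide.
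\end{proof}

\subsection{Leaves of algebraic foliations}

Let $Z$ be a complex projective variety with an ample Hermitian line bundle $L$. Consider a smooth germ of analytic curve at $x_0\in Z$, with coordinate $z$. Let $\Gamma_{n,D}$ be the largest norm of the $n$th Taylor coefficient along the germ of a section of $L^D$ that has supremum norm at most $1$ and vanishes to order at least $n$ along the germ. The canonical seminorm \cite{bost04}, \cite[\S4]{bcl} is given by
\[
\|\partial/\partial z\|^{\rm can}:=\limsup_{n/D\to\infty}\Gamma_{n,D}^{1/n}.
\]
If the germ extends to a holomorphic map from a Riemann surface $\mathcal C$ to $Z$, Bost's inequality states that $\|\partial/\partial z\|^{\rm can}\le1/R(\mathcal C)$. The right-hand side is the capacitary seminorm.

\begin{theorem}\label{t:bost}
Let $\mathcal C$ be the leaf through $x_0$ of a nonsingular algebraic foliation by curves on a smooth Zariski open subset of $Z$. Then
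\[
\|\partial/\partial z\|^{\rm can}=\frac1{R(\mathcal C)}.
\]
In particular, the canonical seminorm vanishes if and only if the leaf is parabolic.
\end{theorem}

\begin{proof}
We may assume $R(\mathcal C)<\infty$. Both sides transform in the same way under a change of coordinate. Choose a section $\sigma$ of some $L^e$, with $\sigma(x_0)\ne0$, such that on the affine set $Z_\sigma:=\{\sigma\ne0\}$ the foliation is generated by a regular vector field $\partial$. After shrinking $Z_\sigma$ and rescaling $\partial$, we may take for $z$ a regular function with $\partial z=1$ and $z(x_0)=0$.

Let $y_0=z,y_1,\dots,y_k$ generate the coordinate ring of $Z_\sigma$, and give them weight $1$. Replacing $\sigma$ by a power, we may assume that each $\sigma y_j$ extends to a section of $L^e$ on $Z$.

The surface $X:=\mathcal C\cap Z_\sigma$ is the complement of a closed discrete subset of $\mathcal C$, so $R(X)=R(\mathcal C)$. The system $y$ on $X$ clearly satisfies (a) and (b). The set $\{\tau\le\Lambda\}$ lies in a compact subset of $Z_\sigma$, from which the flow of $\partial$ exists for all complex times in a fixed disk. Since $\partial z=1$, this gives (c).

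If $P$ is a polynomial of degree at most $m$ in $\zeta_0,\dots,\zeta_k$, then $\sigma^mP(y)$ is a section of $L^{em}$ of norm at most $C^m\|P\|$. Hence $\Gamma_{n,em}\ge C_1^{-m}\gamma_{n,m}$ for a constant $C_1$. Take $n=Km$, apply \eqref{e:lower}, and let $K\to\infty$. This gives $\|\partial/\partial z\|^{\rm can}\ge1/R(\mathcal C)$.
\end{proof}

For example, the leaf defined by a fundamental matrix of a linear differential equation on an algebraic curve is the monodromy covering of the curve. If the monodromy group is not amenable, this covering is hyperbolic \cite{ls}, so the canonical seminorm does not vanish.

\subsection{Necessity of derivatives of all orders}

For general series, no fixed number of derivatives suffices in Theorem~\ref{t:radius}. The example is a Borel series of the kind used in \cite{ew}.

\begin{proposition}
There is a series $f$ whose Riemann surface is the unit disk and such that, for every $k$, the determinants formed from $y_0,\dots,y_k$ alone make the right-hand side of \eqref{e:radius} vanish.
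\end{proposition}

\begin{proof}
Let $(z_j)_{j\ge1}$ be distinct points dense in the unit circle, and put
\[
s_j:=e^{-j^2},\qquad f(z):=\sum_{j=1}^\infty\frac{s_j^{\,j}}{z_j-z}.
\]
By dominated convergence, $(1-t)f(tz_j)\to s_j^{\,j}/z_j\ne0$ as $t\to1^-$. So the circle is a natural boundary.

Fix $k$, $r>2$ and $0<\eta<1$. Let $f_N$ be the $N$th partial sum, and let $\Omega_N$ be the disk $|z|<r$ with the closed disks $|z-z_j|\le\eta s_j$, $j\le N$, removed. On $\Omega_N$, the derivatives of $f_N$ of order less than $k$ are bounded independently of $N$. The maximum principle gives
\[
g_{\Omega_N}(z)\ge\log\frac r{|z|}-\sum_{j\le N}\frac{\log2r}{j^2+\log(1/\eta)}\,\log\frac{2r}{|z-z_j|}.
\]
For small $\eta$ it follows that $R(\Omega_N)\ge r/2$ for all $N$. By \eqref{e:upper}, the determinants of the truncated system of $f_N$ are at most $C^{nm}(r/2)^{-n(n-1)}$, with $C$ independent of $N$. Letting $N\to\infty$ gives the same bound for $f$. The upper limit is therefore at most $2/r$, and $r$ is arbitrary.
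\end{proof}

\begin{thebibliography}{99}
\bibitem{ahlforssario} L.~V. Ahlfors and L. Sario, \emph{Riemann Surfaces}, Princeton University Press, 1960.
\bibitem{andre} Y. Andr\'e, \emph{$G$-Functions and Geometry}, Vieweg, 1989.
\bibitem{beauduin} K. Beauduin, Meromorphic order from Taylor coefficients, least singular values of Hankel matrices and rational approximants, arXiv:2610.39453 (2026).
\bibitem{bombieri} E. Bombieri, Algebraic values of meromorphic maps, \emph{Invent. Math.} 10 (1970), 267--287.
\bibitem{bost01} J.-B. Bost, Algebraic leaves of algebraic foliations over number fields, \emph{Publ. Math. IH\'ES} 93 (2001), 161--221.
\bibitem{bost04} J.-B. Bost, Germs of analytic varieties in algebraic varieties: canonical metrics and arithmetic algebraization theorems, in \emph{Geometric Aspects of Dwork Theory}, de Gruyter, 2004, 371--418.
\bibitem{bcl} J.-B. Bost and A. Chambert-Loir, Analytic curves in algebraic varieties over number fields, in \emph{Algebra, Arithmetic, and Geometry}, Vol.~I, Birkh\"auser, 2009, 69--124; arXiv:math/0702593.
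\bibitem{buslaev} V.~I. Buslaev, An analogue of Polya's theorem for piecewise holomorphic functions, \emph{Sb. Math.} 206 (2015), 1707--1721.
\bibitem{chen} K.-T. Chen, Iterated path integrals, \emph{Bull. Amer. Math. Soc.} 83 (1977), 831--879.
\bibitem{cgz} D. Coman, V. Guedj and A. Zeriahi, Extension of plurisubharmonic functions with growth control, \emph{J. Reine Angew. Math.} 676 (2013), 33--49.
\bibitem{cd} O. Costin and G.~V. Dunne, Uniformization and constructive analytic continuation of Taylor series, \emph{Comm. Math. Phys.} 392 (2022), 863--906; arXiv:2009.01962.
\bibitem{ew} A. Edigarian and J. Wiegerinck, Graphs that are not complete pluripolar, \emph{Proc. Amer. Math. Soc.} 131 (2003), 2459--2465.
\bibitem{ej} T. Edlund and B. J\"oricke, The pluripolar hull of a graph and fine analytic continuation, \emph{Ark. Mat.} 44 (2006), 39--60.
\bibitem{goluzin} G.~M. Goluzin, \emph{Geometric Theory of Functions of a Complex Variable}, Amer. Math. Soc., 1969.
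\bibitem{hadamard} J. Hadamard, Essai sur l'\'etude des fonctions donn\'ees par leur d\'eveloppement de Taylor, \emph{J. Math. Pures Appl.} (4) 8 (1892), 101--186.
\bibitem{hormander} L. H\"ormander, \emph{An Introduction to Complex Analysis in Several Variables}, 3rd ed., North-Holland, 1990.
\bibitem{ls} T. Lyons and D. Sullivan, Function theory, random paths and covering spaces, \emph{J. Differential Geom.} 19 (1984), 299--323.
\bibitem{polya} G. P\'olya, \"Uber gewisse notwendige Determinantenkriterien f\"ur die Fortsetzbarkeit einer Potenzreihe, \emph{Math. Ann.} 99 (1928), 687--706.
\bibitem{ransford} T. Ransford, \emph{Potential Theory in the Complex Plane}, Cambridge University Press, 1995.
\bibitem{rwn} J. Ross and D. Witt Nystr\"om, The Hele-Shaw flow and moduli of holomorphic discs, \emph{Compos. Math.} 151 (2015), 2301--2328.
\bibitem{sadullaev} A.~S. Sadullaev, A criterion for rapid rational approximation in $\mathbf C^n$, \emph{Math. USSR-Sb.} 53 (1986), 271--281.
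\bibitem{stahl} H. Stahl, The convergence of Pad\'e approximants to functions with branch points, \emph{J. Approx. Theory} 91 (1997), 139--204.
\bibitem{suetin} S.~P. Suetin, An analog of P\'olya's theorem for multivalued analytic functions with finitely many branch points, \emph{Math. Notes} 101 (2017), 888--898.
\bibitem{wn} D. Witt Nystr\"om, Transforming metrics on a line bundle to the Okounkov body, \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} (4) 47 (2014), 1111--1161.
\end{thebibliography}

\end{document}
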